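\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\ddc{i\partial\bar\partial}
\def\ric{\mathrm{Ric}}
\def\eps{\varepsilon}

\begin{document}

\title[Fiberwise K\"ahler-Ricci flows and holomorphic discs]{Positivity of fiberwise K\"ahler-Ricci flows via holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\CC^n\times\CC$ be a holomorphic family of bounded strongly pseudoconvex domains, and let $\omega(t)$ be the $(1,1)$-form on $D$ obtained by running the K\"ahler-Ricci flow on every fiber. Choi and Yoo proved that $\omega(t)$ is positive for all $t>0$ if $\omega(0)$ is semi-positive and is positive somewhere on each fiber. In this paper, we give a short proof which never differentiates the flow in the base direction. It applies the maximum principle to the sub-mean value inequality itself, and it needs only Chau's theorem on the fibers and the matrix Fej\'er-Riesz theorem.
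\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:\CC^n\times\CC\to\CC$ be the second projection, $D\subset\CC^{n+1}$ a domain, and $S:=\pi(D)$. Following Choi and Yoo \cite{CY}, we call $D$ a \emph{holomorphic family of bounded strongly pseudoconvex domains} if
\begin{itemize}
\item[(i)] the part of $\partial D$ lying over $S$ is smooth, and $\pi$ restricts to a submersion on it;
\item[(ii)] each fiber $D_y:=D\cap\pi^{-1}(y)$, $y\in S$, is a bounded strongly pseudoconvex domain with smooth boundary.
\end{itemize}
As usual, $\overline D$ is understood to be proper over $S$. Fix a smooth defining function $r$ of $D$ which is strictly plurisubharmonic on every $\overline{D_y}$, and put
$$
g:=-\log(-r),\qquad \omega:=\ddc g,\qquad \omega_y:=\omega|_{D_y},\qquad \lambda:=n+1.
$$
By a theorem of Chau \cite{Chau}, the K\"ahler-Ricci flow
$$
\partial_t\omega_y(t)=-\ric(\omega_y(t))-\lambda\omega_y(t),\qquad \omega_y(0)=\omega_y
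$$
exists for all time on each fiber. The potentials of these flows form a function $u$ on $D\times[0,\infty)$ which satisfies, fiber by fiber,
\begin{equation}\label{E:flow}
\partial_tu+\lambda u=\log\det(u_{\alpha\bar\beta}),\qquad u(\cdot,0)=g
\end{equation}
(see Section \ref{S:flow}). The \emph{fiberwise K\"ahler-Ricci flow} is the form $\omega(t):=\ddc u(\cdot,t)$ on the total space. Our purpose is to give a simple proof of the following

\begin{theorem}[Theorem 1.1 in \cite{CY}]\label{T:Main}
Suppose that $\omega\ge0$ on $D$ and that every fiber contains a point at which $\omega>0$. Then $\omega(t)>0$ on $D$ for every $t>0$.
\end{theorem}

More precisely, let $d\sigma$ be the normalized arc length on the unit circle $\TT$. We shall prove that
\begin{equation}\label{E:Levi}
\liminf_{\eps\to0}\frac1{\eps^2}\left(\int_\TT u(x+\eps\zeta\xi,t)\,d\sigma(\zeta)-u(x,t)\right)>0
\end{equation}
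for all $x\in D$, $t>0$ and $\xi\in\CC^{n+1}\setminus\{0\}$. For a $C^2$ function this limit is the Levi form in the direction $\xi$, so \eqref{E:Levi} is exactly the assertion of the theorem. The smooth dependence of $u$ on the base \cite[Proposition 3.3]{CY} is what allows one to call $\omega(t)$ a smooth form. We do not reprove it, and the proof of \eqref{E:Levi} does not use it.

As $t\to\infty$, the function $u(\cdot,t)$ converges to a potential $u_\infty$ of the complete K\"ahler-Einstein metrics of the fibers. For the \emph{fiberwise K\"ahler-Einstein metric} $\rho:=\ddc u_\infty$, the same method recovers a result of Choi \cite{Choi1,Choi2}.

\begin{corollary}\label{C:Main}
If $D$ is pseudoconvex, then $\rho\ge0$ on $D$.
\end{corollary}

Results of this type go back to Schumacher \cite{Schumacher}, who treated K\"ahler-Einstein metrics on compact fibers by means of an elliptic equation for the geodesic curvature. Berman \cite{Berman} found the parabolic counterpart of this equation and proved the compact version of Theorem \ref{T:Main}. On non-compact fibers, the geodesic curvature must also be controlled at infinity. For this reason, the proof in \cite{CY} bounds the base derivatives of the flow by an implicit function theorem in parabolic H\"older spaces, derives Berman's equation, and estimates the growth of the geodesic curvature at the boundary. It then adapts an integral maximum principle of Ni and concludes by the strong maximum principle. In the K\"ahler-Einstein case there is a second approach through Bergman kernels, due to Tsuji \cite{Tsuji} and extended by Dang and T\^o \cite{DT}. Recently Li, P\u aun, Wang and Zhou \cite{LPWZ} combined Bergman kernels with Perron envelopes to avoid base derivatives for singular metrics on compact fibers.
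\medskip

In this paper, we use none of these tools. We minimize, over all times and all holomorphic discs lying over a fixed disc in $S$, the boundary mean of $u$ minus its value at the center. This quantity is bounded below for a trivial reason: it is non-negative at $t=0$, and $\partial_tu$ is bounded. Hence no growth estimate is needed. At an almost minimizing disc, the value of $\log\det(u_{\alpha\bar\beta})$ at the center can hardly exceed its boundary mean, for otherwise a matrix factorization would produce a better disc. Equation \eqref{E:flow} then shows that the infimum is not negative. Strict positivity follows by adding an explicit bump function at the center.

The argument is a complex analogue of Korevaar's concavity maximum principle \cite{Korevaar}, with minimizing sequences used in the manner of Omori and Yau. Holomorphic frames which are unitary on the boundary of a disc come from the Wiener-Masani theorem, and are familiar in complex interpolation and for the homogeneous Monge-Amp\`ere equation \cite{CS,Donaldson}. The closest use of them known to us concerns a different problem, Kobayashi's conjecture. The second variation of an extremal disc is computed in such a frame in \cite{OAI}, and Zhang \cite{Zhang} takes determinants in that computation to obtain a volume Schwarz lemma. Our contribution is the comparison principle for the flow, Theorem \ref{T:Max}, and its application.
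\medskip

Throughout the paper, $(z,s)$ are the coordinates of $\CC^n\times\CC$. Greek subscripts denote derivatives in $z$, and repeated indices are summed. For a function $v$, we write $H_v$ for the Hermitian matrix with $b^*H_vb=v_{\alpha\bar\beta}b^\alpha\overline{b^\beta}$, and $|b|_v^2:=b^*H_vb$ if $H_v>0$. The letters $c$ and $C$ stand for positive constants which may vary from line to line.

\section{Preliminaries}

In this section, we state the two known results on which the proof rests.

\subsection{Parabolic Monge-Amp\`ere equation}
Let $(M,\omega_0)$ be a complete K\"ahler manifold and $F$ a smooth real function on $M$. We say that $(M,\omega_0,F)$ has \emph{bounded geometry} if there are constants $\eta_0,C_1,C_2,\ldots$ with the following property. Each point of $M$ is the center of a holomorphic chart $\{h\in\CC^n:|h|\le\eta_0\}$ in which the matrix of $\omega_0$ lies between $\frac12I$ and $2I$, and in which this matrix and $F$ have $C^k$-norm at most $C_k$ for all $k$.

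\begin{theorem}[Chau \cite{Chau}]\label{T:Chau}
Suppose that $(M,\omega_0,F)$ has bounded geometry and $\ric(\omega_0)+\lambda\omega_0=\ddc F$. Then the equation
\begin{equation}\label{E:MA}
\partial_t\varphi=\log\frac{(\omega_0+\ddc\varphi)^n}{\omega_0^n}-\lambda\varphi-F,\qquad\varphi|_{t=0}=0
\end{equation}
has a smooth solution on $M\times[0,\infty)$ such that, for every $T<\infty$,
\begin{itemize}
\item[(a)] $c\,\omega_0\le\omega_0+\ddc\varphi\le C\omega_0$ on $M\times[0,T]$;
\item[(b)] $\varphi$ and each of its derivatives in $(h,t)$ are bounded on the sets $\{|h|\le\eta_0/2\}\times[0,T]$;
\item[(c)] $|\partial_t\varphi|\le e^{-\lambda t}\sup|F|$, and $\omega_0+\ddc\varphi$ converges to the complete K\"ahler-Einstein metric.
\end{itemize}
The bounds in {\rm(a)} and {\rm(b)} depend only on $n$, $T$, $\eta_0$, the $C_k$ and the order of the derivative.
\end{theorem}

\begin{remark}
The last sentence records the usual dependence of the a priori estimates. The bounds for $\varphi$ and $\partial_t\varphi$ come from (c). For the second and third order estimates, the dependence is listed in \cite[Section 3]{CT}; equation \eqref{E:MA} takes the form treated there when $e^{\lambda t}\varphi$ is regarded as a function of $(e^{\lambda t}-1)/\lambda$. The higher estimates are Schauder estimates in the charts.
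\end{remark}

\subsection{Factorization of positive matrix functions}
The matrix Fej\'er-Riesz theorem says the following (see \cite{Ephremidze} for an elementary proof). \emph{If an $n\times n$ matrix trigonometric polynomial $P$ is positive definite on $\TT$, then $P=BB^*$ on $\TT$ for some matrix polynomial $B$ whose determinant has no zero in the closed unit disc.} We use it in this form.

\begin{proposition}\label{P:Factor}
Let $H_0$ and $H(\zeta)$, $\zeta\in\TT$, be positive definite Hermitian $n\times n$ matrices, with $H$ continuous. Suppose that for some $\theta\in(0,1)$,
$$
\log\det H_0-\int_\TT\log\det H\,d\sigma>n\log(1/\theta).
$$
Then there is a polynomial map $b:\CC\to\CC^n$ such that $b(0)^*H_0b(0)=1$ and $b^*Hb\le\theta$ on $\TT$.
\end{proposition}

\begin{proof}
Choose a trigonometric polynomial $P$ with $0<P\le H^{-1}$, so close to $H^{-1}$ that $\log\det H_0+\int_\TT\log\det P\,d\sigma>n\log(1/\theta)$. Write $P=BB^*$ as above. Then $B^*HB\le I$ on $\TT$. Since $\log|\det B|^2$ is harmonic,
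$$
\log\det\big(B(0)^*H_0B(0)\big)=\log\det H_0+\int_\TT\log\det P\,d\sigma>n\log(1/\theta).
$$
Hence $B(0)^*H_0B(0)$ has a unit eigenvector $e$ with eigenvalue $\mu>1/\theta$. Take $b:=Be/\sqrt\mu$.
\end{proof}

\section{Fiberwise K\"ahler-Ricci flow}\label{S:flow}

In this section, we apply Chau's theorem to the fibers and record the properties of $u$ that will be needed.

\subsection{Bounded geometry of the reference form}
We have
\begin{equation}\label{E:metric}
g_{\alpha\bar\beta}=\frac{r_{\alpha\bar\beta}}{-r}+\frac{r_\alpha r_{\bar\beta}}{r^2}.
\end{equation}
Taking determinants, we see that
$$
F:=\lambda g-\log\det H_g=-\log\big(\det(r_{\alpha\bar\beta})(-r+r^{\bar\beta\alpha}r_\alpha r_{\bar\beta})\big)
$$
is smooth up to the boundary. On each fiber, $\ric(\omega_y)+\lambda\omega_y=\ddc F$. The fibers are complete and have bounded geometry by Cheng and Yau \cite{ChengYau}. We check that the charts can be taken affine, with constants locally uniform in $y$.

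\begin{proposition}\label{P:Charts}
Let $K\subset S$ be compact. Then the triples $(D_y,\omega_y,F)$, $y\in K$, have bounded geometry with common constants. The chart at $z\in D_y$ is $h\mapsto z+Ah$, where the columns of $A$ are $\omega_y$-orthonormal at $z$.
\end{proposition}

\begin{proof}
Put $x=(z,y)$. By \eqref{E:metric}, $\|A\|^2\le C|r(x)|$ and $|r_\alpha(x)(Ah)^\alpha|\le|r(x)||h|$. So the function $R(h):=r(z+Ah,y)/r(x)$ has $R(0)=1$, $|dR(0)|\le2$, and uniformly bounded derivatives of each order $k\ge2$. Thus $\frac12\le R\le2$ on a ball of uniform radius, whose image therefore stays in $D_y$. On this ball, $g=g(x)-\log R$ has bounded derivatives of every positive order, and its complex Hessian at $h=0$ is $I$. The bounds for $F$ hold because $A$ is bounded. It remains to shrink the ball.
\end{proof}

\subsection{The potential of the flow}
Let $\varphi_y$ be the solution given by Theorem \ref{T:Chau} on $D_y$. Define
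$$
u(z,y,t):=u_y(z,t):=g(z,y)+\varphi_y(z,t).
$$
By the definition of $F$, equation \eqref{E:MA} becomes \eqref{E:flow}.

\begin{proposition}
The function $u$ and its derivatives in $(z,t)$ are continuous on $D\times[0,\infty)$.
\end{proposition}

\begin{proof}
Let $y_j\to y$. By the uniform estimates and the Arzel\`a-Ascoli theorem, it suffices to show that every $C^\infty_{\rm loc}$ limit $\tilde\varphi$ of a subsequence of $\varphi_{y_j}$ equals $\varphi_y$. The function $w:=\pm(\tilde\varphi-\varphi_y)$ is bounded and vanishes at $t=0$. On $D_y\times[0,T]$ it solves $\partial_tw+\lambda w=a^{\bar\beta\alpha}w_{\alpha\bar\beta}$ with $0<(a^{\bar\beta\alpha})\le C(g^{\bar\beta\alpha})$. For $\delta>0$, the function $w-\delta(g-\min_{D_y}g)$ attains its maximum, and at that point $\lambda w\le Cn\delta$. Letting $\delta\to0$ gives $w\le0$.
\end{proof}

\begin{definition}
A $C^3$ function $v$ on $D_y\times[0,T]$ is \emph{tame} if $H_v\ge cH_g$, and if $v-g$ and its derivatives in $(h,t)$ up to order three are uniformly bounded on the sets $\{|h|\le\eta_0/2\}\times[0,T]$ in the charts of Proposition \ref{P:Charts}.
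\end{definition}

If $v$ is tame, there are $\eta_1>0$ and $C$ with the following property. Whenever $|b|_v\le1$ at a point $(z,t)$, the disc $\{z+wb:|w|\le\eta_1\}$ lies in $D_y$, and
\begin{equation}\label{E:Taylor}
\left|\int_\TT v(z+\eta\zeta b,t)\,d\sigma(\zeta)-v(z,t)-\eta^2|b|_v^2\right|\le C\eta^3\qquad(0<\eta\le\eta_1).
\end{equation}
Indeed, $b=Ah$ with $|h|\le c^{-1/2}$, and \eqref{E:Taylor} is Taylor's formula in the chart. By Theorem \ref{T:Chau}, each $u_y$ is tame, with constants uniform for $y$ in a compact subset of $S$.

\section{Positivity of fiberwise K\"ahler-Ricci flows}

Fix $y\in S$ and $T>0$. For $\eps>0$ such that $\{|s-y|\le\eps\}\subset S$, let $\cA_\eps$ be the set of polynomial maps $f:\CC\to\CC^n$ such that
$$
\hat f(\zeta):=(f(\zeta),\,y+\eps\zeta)\in D\qquad\text{for all }|\zeta|\le1.
$$

\subsection{A maximum principle for holomorphic discs}
The next theorem compares a subsolution on the central fiber with the flow on the fibers over the circle $|s-y|=\eps$.

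\begin{theorem}\label{T:Max}
Assume that $D$ carries a continuous plurisubharmonic function $G$ which tends to $+\infty$ at $\pi^{-1}(S)\cap\partial D$. Let $v$ be a tame function on $D_y\times[0,T]$ satisfying
$$
\partial_tv+\lambda v\le\log\det H_v+\kappa
$$
for a constant $\kappa\ge0$. Put
$$
Q(f,t):=\int_\TT u(\hat f(\zeta),t)\,d\sigma(\zeta)-v(f(0),t).
$$
If $Q(f,0)\ge0$ for all $f\in\cA_\eps$, then $Q\ge-\kappa/\lambda$ on $\cA_\eps\times[0,T]$.
\end{theorem}

\begin{proof}
By tameness, $\partial_tQ$ and $\partial_t^2Q$ are bounded. In particular $Q(f,t)\ge-Ct$, so $m:=\inf Q$ is finite. Suppose that $m<-\kappa/\lambda$, and choose $(f_j,t_j)$ with $Q(f_j,t_j)\to m$.

First we vary the time. Since $m<0$, we may assume that $t_j\ge t_*>0$. For $0<\tau<t_*$,
$$
m\le Q(f_j,t_j-\tau)\le Q(f_j,t_j)-\tau\,\partial_tQ(f_j,t_j)+C\tau^2.
$$
Letting $j\to\infty$ and then $\tau\to0$, we get $\limsup_j\partial_tQ(f_j,t_j)\le0$. By \eqref{E:flow} and the inequality for $v$,
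$$
\log\det H_v(f_j(0),t_j)-\int_\TT\log\det H_u(\hat f_j,t_j)\,d\sigma\ \ge\ -(\partial_tQ+\lambda Q)(f_j,t_j)-\kappa.
$$
The lower limit of the right-hand side is at least $-\lambda m-\kappa>0$. Hence Proposition \ref{P:Factor} applies for all large $j$, with one and the same $\theta<1$. It gives polynomial maps $b_j$ such that
$$
|b_j(0)|_v^2=1\ \text{ at }(f_j(0),t_j),\qquad |b_j(\zeta)|_u^2\le\theta\ \text{ at }(\hat f_j(\zeta),t_j)\quad(\zeta\in\TT).
$$

Next we vary the disc. Take $\eta_1$ as in \eqref{E:Taylor}, valid for $v$ and for all $u_s$ with $|s-y|=\eps$. We claim that $f_j+wb_j\in\cA_\eps$ for $|w|\le\eta_1$. The boundary circles of these discs fill a compact subset of $D$, on which $G\le M_j$, say. The set of those $w$ for which the claim holds is relatively open and contains $0$. It is also closed, because the maximum principle confines the corresponding discs to $\{G\le M_j,\ |s-y|\le\eps\}$, which is a compact subset of $D$. This proves the claim.

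Now average over the circle $|w|=\eta\le\eta_1$. Applying \eqref{E:Taylor} at the center and at each boundary point, we obtain
$$
m\le\int_\TT Q(f_j+\eta\zeta b_j,t_j)\,d\sigma(\zeta)\le Q(f_j,t_j)-(1-\theta)\eta^2+C\eta^3,
$$
where $C$ is independent of $j$ and $\eta$. As $j\to\infty$, this gives $1-\theta\le C\eta$, which is false for small $\eta$.
\end{proof}

If $\omega\ge0$, the choice $G=g$, $v=u_y$, $\kappa=0$ already yields the sub-mean value inequality for $u(\cdot,t)$. To make it strict, we enlarge $v$ slightly.

\subsection{Proof of Theorem \ref{T:Main}}
We prove \eqref{E:Levi} at $x=(z_1,y)$ and $t=T$. If $\xi$ is tangent to the fiber, it holds because $H_u>0$. By homogeneity we may therefore assume that $\xi=(b,1)$.

Let $z_0\in D_y$ be a point at which $\omega>0$, and let $\gamma:[0,T]\to D_y$ be a smooth path from $z_0$ to $z_1$. Choose $\delta>0$ so small that the closed Euclidean $\delta$-balls around the points of $\gamma$ lie in $D_y$, and that
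$$
E:=\{|z-z_0|\le\delta,\ |s-y|\le\delta\}
$$
is a subset of $D$ on which $\omega>0$. We use a barrier of Hopf's type:
$$
\chi(z,t):=a\,e^{-Nt}\max(q,0)^4,\qquad q:=\delta^2-|z-\gamma(t)|^2,
$$
where $N>\lambda$ and $a>0$ will be chosen. It is of class $C^3$, has compact support in $D_y\times[0,T]$, and satisfies $\chi(z_1,T)>0$.

Let $\Delta_t:=u^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}$ on $D_y$. Where $q>0$, we have $u^{\bar\beta\alpha}q_\alpha q_{\bar\beta}\ge c|z-\gamma(t)|^2=c(\delta^2-q)$. Therefore
\begin{align*}
(\Delta_t-\partial_t-\lambda)\chi
&=ae^{-Nt}q^2\Big(12u^{\bar\beta\alpha}q_\alpha q_{\bar\beta}+4q(\Delta_tq-\partial_tq)+(N-\lambda)q^2\Big)\\
&\ge ae^{-Nt}q^2\Big(12c\delta^2-Cq+(N-\lambda)q^2\Big),
\end{align*}
with $c$ and $C$ independent of $N$ and $a$. Fix $N$ so large that the last quadratic polynomial is non-negative. Then $\partial_t\chi+\lambda\chi\le\Delta_t\chi$ everywhere.

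Since $\omega\ge0$ on $D$ and $\omega>0$ on the compact set $E$, we can fix $a$ so small that
\begin{equation}\label{E:bump}
g(z,s)+\chi(z,0)\big(\eps^2-|s-y|^2\big)
\end{equation}
is plurisubharmonic on $D\cap\{|s-y|<\delta\}$ for every $\eps\in(0,\delta)$.

Now put $v:=u_y+\eps^2\chi$. For small $\eps$ this function is tame, and Taylor's formula for $\log\det$ on the support of $\chi$ gives
$$
\partial_tv+\lambda v\le\log\det H_u+\eps^2\Delta_t\chi\le\log\det H_v+C\eps^4,
$$
with $C$ independent of $\eps$. For $f\in\cA_\eps$, the function \eqref{E:bump} equals $v(f(0),0)$ at $\hat f(0)$ and equals $g$ on $\hat f(\TT)$. So its sub-mean value inequality says that $Q(f,0)\ge0$. Hence Theorem \ref{T:Max} applies with $G=g$ and $\kappa=C\eps^4$. For small $\eps$, the map $f(\zeta)=z_1+\eps\zeta b$ belongs to $\cA_\eps$, and we conclude that
$$
\int_\TT u(x+\eps\zeta\xi,T)\,d\sigma(\zeta)-u(x,T)\ \ge\ \eps^2\chi(z_1,T)-\frac C\lambda\,\eps^4.
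$$
This proves \eqref{E:Levi}, and with it Theorem \ref{T:Main}. \qed

\subsection{Proof of Corollary \ref{C:Main}}
Here $g$ need not be plurisubharmonic, but $G:=-\log\operatorname{dist}(\cdot,\partial D)$ is, by Oka's theorem. Since $r$ is a defining function, $|G-g|\le M$ on $D\cap\{|s-y|\le\eps\}$ for some constant $M$. Therefore $v:=u_y-2Me^{-\lambda t}$ satisfies the hypotheses of Theorem \ref{T:Max} with $\kappa=0$, for every $T$. It follows that
$$
u(\hat f(0),t)\le\int_\TT u(\hat f,t)\,d\sigma+2Me^{-\lambda t}\qquad(f\in\cA_\eps,\ t\ge0).
$$
By Theorem \ref{T:Chau}(c), $u(\cdot,t)\to u_\infty$ locally uniformly on $D$. Thus $u_\infty$ is continuous and satisfies the sub-mean value inequality on all small affine discs transverse to the fibers. It is also plurisubharmonic on each fiber. Hence it is plurisubharmonic on $D$. \qed

\end{document}
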